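\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rn}{\mathbb{R}^{n}}
\DeclareMathOperator{\divg}{div}

\title{Optimal Aronson type estimates for parabolic equations\\
with supercritical divergence-free drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental solution of
$\partial_t-\divg(a\nabla)+b\cdot\nabla$ on $\rn$, $n\ge2$, where $b$ is
divergence-free and has norm $\Lambda$ in $L^l_tL^q_x$. For
$\gamma=\frac2l+\frac nq<2$ we prove that
\[
\Gamma(t,x;0,\xi)\ge\frac{1}{Ct^{n/2}}
\exp\Big(-C\frac{|x-\xi|^2}{t}-C\big(\Lambda^2t^{1-\gamma}\big)^{\frac{q}{n+q}}\Big)
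\]
for all $t,x,\xi$, and that this is optimal up to the value of $C$. It improves
the lower bound of Qian and Xi. For drifts in the energy class of the
three-dimensional Navier--Stokes equations, their near-diagonal exponent
$t^{-5/4}(\ln\frac1t)^5$ becomes $t^{-1/5}$. We also extend their upper bound to
the borderline $\gamma=2$, under a Lorentz condition in time which cannot be
weakened within the Lorentz scale. As an application we prove the parabolic
Harnack inequality for all $\gamma<2$, with no further assumption on the drift and
with the optimal growth of the constant in $\Lambda$. The lower bound rests on a
differential inequality which compares two equations with the same drift and
different diffusivities.

\medskip
\emph{key words}: Aronson estimate, divergence-free vector field, supercritical
drift, Harnack inequality, entropy
\end{abstract}

\section{Introduction}

This paper concerns the fundamental solution $\Gamma(t,x;\tau,\xi)$ of
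\begin{equation}\label{eq:main}
\partial_tu-\divg(a(t,x)\nabla u)+b(t,x)\cdot\nabla u=0,\qquad x\in\rn,\quad n\ge2.
\end{equation}
The matrix $a$ is symmetric, and our standing assumptions are
\begin{equation}\label{E}
\lambda|X|^2\le\langle aX,X\rangle\le\lambda^{-1}|X|^2\qquad(X\in\rn)\tag{\textbf{E}}
\end{equation}
for some $\lambda\in(0,1]$, and
\begin{equation}\label{S}
\divg b(t,\cdot)=0.\tag{\textbf{S}}
\end{equation}
The estimates are \emph{a priori}: $a$ and $b$ are smooth, bounded and have
bounded derivatives, but no constant depends on these bounds. For
$l,q\in[1,\infty]$ and $\tau<t$ we write
\[
\gamma=\frac2l+\frac nq,\qquad \Lambda=\|b\|_{L^l(\tau,t;L^q(\rn))},\qquad
K=\Lambda\,(t-\tau)^{\frac{1-\gamma}{2}},\qquad z=\frac{|x-\xi|}{\sqrt{t-\tau}}.
\]
The numbers $K$ and $z$ are invariant under parabolic scaling. In the
supercritical case $\gamma>1$, a bound on $\Lambda$ allows $K$ to be very large
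on short time intervals. The problem is therefore to find how the bounds for
$\Gamma$ depend on $K$.

For $\gamma<1$, two-sided Gaussian bounds are due to Aronson \cite{Ar}. They were
extended to various critical classes of divergence-free drifts by Osada
\cite{Os}, Semenov \cite{Se}, and Qian and Xi \cite{QX0}. Feng and Zhao \cite{FZ}
recently studied the sharp Gaussian constant in such classes. In the
supercritical case solutions may lose continuity \cite{SVZ}, but some estimates
survive. Zhang \cite{Zh} obtained non-Gaussian upper bounds, and Nazarov and
Ural'tseva \cite{NU} proved local boundedness for $\gamma<2$. For $n\ge3$ and
$1\le\gamma<2$, Qian and Xi \cite[Theorem 1]{QX} proved an upper bound which in
our notation reads
\begin{equation}\label{eq:QXup}
\Gamma(t,x;\tau,\xi)\le\frac{C}{(t-\tau)^{n/2}}
\exp\Big(-\frac1C\min\Big\{z^2,\Big(\frac{z}{CK}\Big)^{2q/n}\Big\}\Big).
\end{equation}
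If $q=\infty$, then $r^{2q/n}$ means $0$ for $r\le1$ and $\infty$ for $r>1$, and
$\frac{q}{n+q}$ means $1$. If $b=0$, the minimum means $z^2$. Assuming also
$l,q\ge2$ and $\gamma>1$, they proved \cite[Theorem 3]{QX} that
\begin{equation}\label{eq:QXlow}
\Gamma(t,x;0,\xi)\ge\exp\Big(-C\,t^{(1-\gamma)(\frac n2+1)}\big(\ln\tfrac1t\big)^{n+2}\Big)
\end{equation}
for small $t$ and $|x|,|\xi|\le Ct^{(2-\gamma)/2}\ln\frac1t$, with $C$ depending
on $\Lambda$. Albritton and Dong \cite{AD} later showed that local boundedness
fails when $\gamma=2$ and $l>1$, and obtained upper bounds for drifts in
$L^q_xL^l_t$. We know of no improvement of \eqref{eq:QXlow} in the literature.

We begin with the upper bound, which we carry to the line $\gamma=2$. For
$q\in(\frac n2,\infty]$ put
\[
\beta=\frac nq,\qquad\mu=\frac{2}{2-\beta},\qquad
m(s)=\sup_{0<|F|<\infty}|F|^{\frac1q-1}\int_F|b(s,y)|\,dy .
\]
Thus $\frac2\mu+\frac nq=2$, and $m(s)\le\|b(s,\cdot)\|_{L^q}$ is the weak $L^q$
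norm of $b(s,\cdot)$. For an interval $I$ let
\[
\|m\|_{L^{\mu,1}(I)}=\int_0^\infty|\{s\in I:m(s)>h\}|^{1/\mu}\,dh,
\qquad K_*=\frac{\|m\|_{L^{\mu,1}(\tau,t)}}{\sqrt{t-\tau}} .
\]
We call $(l,q)$ \emph{admissible} if $\gamma<2$ or $(l,q)=(1,\infty)$. In that
case $l>\mu$ or $l=\mu=1$, and so $K_*\le C(n,l,q)K$.

\begin{thm}\label{thm:upper}
Assume \eqref{E} and \eqref{S}, and let $q\in(\frac n2,\infty]$. There is
$C=C(n,\lambda,q)$ such that, for all $\tau<t$ and $x,\xi\in\rn$,
\[
\Gamma(t,x;\tau,\xi)\le\frac{C}{(t-\tau)^{n/2}}
\exp\Big(-\frac1C\min\Big\{z^2,\Big(\frac{z}{CK_*}\Big)^{2q/n}\Big\}\Big).
\]
In particular \eqref{eq:QXup} holds for every admissible pair.
\end{thm}

The point is the borderline case with $q<\infty$. For $q=\infty$ and $a=I$,
related upper bounds appear in \cite{CL,FZ}. Our main result is the lower bound.

\begin{thm}\label{thm:lower}
Assume \eqref{E} and \eqref{S}, and let $(l,q)$ be admissible. There is
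$C=C(n,\lambda,l,q)$ such that, for all $\tau<t$ and $x,\xi\in\rn$,
\begin{equation}\label{eq:lower}
\Gamma(t,x;\tau,\xi)\ge\frac{1}{C(t-\tau)^{n/2}}
\exp\Big(-Cz^2-CK^{\frac{2q}{n+q}}\Big).
\end{equation}
Under the assumptions of Theorem \ref{thm:upper}, the same estimate holds with
$K_*^2$ in place of $K^{2q/(n+q)}$ and with $C=C(n,\lambda,q)$.
\end{thm}

The restrictions in \eqref{eq:QXlow} on $n,l,q$, on the time and on the points
are all removed. For $|x-\xi|\le\sqrt t$ the factor $\frac n2+1$ in
\eqref{eq:QXlow} is replaced by $\frac q{n+q}\le1$, and the logarithm disappears.
In the whole ball where \eqref{eq:QXlow} applies, \eqref{eq:lower} gives at least
$\exp(-Ct^{1-\gamma}(\ln\frac1t)^2)$. For example, if $n=3$ and
$b\in L^\infty_tL^2_x$, then
\begin{equation}\label{eq:leray}
\Gamma(t,x;0,\xi)\ge\frac1{Ct^{3/2}}
\exp\Big(-C\frac{|x-\xi|^2}{t}-C\frac{\Lambda^{4/5}}{t^{1/5}}\Big).
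\end{equation}

The next theorem shows that only the constants in \eqref{eq:QXup} and
\eqref{eq:lower} can be improved, and that the range of exponents is the largest
possible.

\begin{thm}\label{thm:sharp}
Let $a=I$, and fix $l,q\in[1,\infty]$, $\tau<t$, $x,\xi\in\rn$ and a number
$\Lambda>0$. Let $\underline\Gamma$ and $\overline\Gamma$ be the infimum and the
supremum of $(t-\tau)^{n/2}\Gamma(t,x;\tau,\xi)$ over all divergence-free
$b\in C_c^\infty((\tau,t)\times\rn)$ with $\|b\|_{L^l_tL^q_x}\le\Lambda$.

\emph{(i)} If $(l,q)$ is admissible then, with $C=C(n,l,q)$,
\[
\underline\Gamma\le C\exp\Big(-\frac{z^2+K^{\frac{2q}{n+q}}}{C}\Big),\qquad
\overline\Gamma\ge\frac1C\exp\Big(-C\min\Big\{z^2,\Big(\frac{Cz}{K}\Big)^{2q/n}\Big\}\Big).
\]

\emph{(ii)} If $(l,q)$ is not admissible, then $\underline\Gamma=0$ and
$\overline\Gamma\ge(4\pi)^{-n/2}$. The same is true if $L^l_tL^q_x$ is replaced by
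the Lorentz space $L^{\mu,p}_tL^q_x$ with $\frac n2<q<\infty$ and $p>1$.
\end{thm}

By \cite{HRR} one always has $\overline\Gamma\le(4\pi)^{-n/2}$, so in case (ii)
the norm of the drift gives no pointwise information at all. We do not know
whether the power $K_*^2$ in the last sentence of Theorem \ref{thm:lower} is
optimal when $q<\infty$.

Our proof of the lower bound works for Dirichlet kernels, and this leads to a
Harnack inequality. Write $B_r=B(0,r)$.

\begin{thm}\label{thm:harnack}
Let $\gamma<2$ and $\theta=\max\{2,(1-\frac1l)^{-1}\}$. Let $a,b$ be smooth and
satisfy \eqref{E} and \eqref{S} on $[0,4]\times\overline{B_4}$, and put
$\Lambda=\|b\|_{L^l(0,4;L^q(B_4))}$. Every non-negative solution
$u\in C^{1,2}([0,4]\times\overline{B_4})$ of \eqref{eq:main} satisfies
\[
\sup_{[1,2]\times B_1}u\le\exp\big(C(1+\Lambda)^\theta\big)\inf_{[3,4]\times B_1}u,
\qquad C=C(n,\lambda,l,q).
\]
The exponent $\theta$ cannot be lowered, even when $a=I$.
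\end{thm}

Harnack inequalities for supercritical drifts were proved by Ignatova, Kukavica
and Ryzhik \cite{IKR} under the additional assumption $b\in L^\infty_tL^2_x$.
Albritton and Dong \cite[Theorem 1.1]{AD} weakened this assumption to
$b\in L^2_tH^{-1}_x$, which is still a restriction when $l<2$. Theorem
\ref{thm:harnack} removes it and determines the growth of the constant.

The proof of \eqref{eq:QXlow} applies Nash's $G$-function argument \cite{Na,FS}
directly to $\Gamma$, whose mass may occupy only a small part of the ball in
which the Poincar\'e inequality is used. We apply that argument instead to an
auxiliary kernel, whose diffusivity is raised to about $R^2$ so that the drift
becomes small. Lemma \ref{lem:compare} then returns us to $\Gamma$ at the cost
$e^{-CR^2}$. This comparison is the main new step. For the upper bound we replace
the methods of Davies and Moser used in \cite{QX} by an estimate of the mean
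position of the diffusion bridge. This is a variant of Nash's moment bound, from
which Bass \cite{Ba} derived Gaussian upper bounds in a different way.

Section 2 collects the lemmas. Theorems \ref{thm:upper}--\ref{thm:sharp} are
proved in Section 3, and Theorem \ref{thm:harnack} in Section 4. The Appendix
contains proofs of two estimates of Nash in the form that we need.

\section{Some technical facts}

We shall multiply the coefficients by Lipschitz functions of time. From now on we
therefore require only that $a$, $b$ and each of their space derivatives be
bounded, and Lipschitz in time. We use the following classical facts
\cite{Fr,Ar}. The kernel $\Gamma$ is a positive probability density in each space
variable and satisfies the Chapman--Kolmogorov equation. It is the transition
density, from $(\tau,\xi)$ to $(t,x)$, of the diffusion generated by
\[
\mathcal A=\divg(a\nabla)+b\cdot\nabla ,
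\]
and it solves $(\partial_\tau+\mathcal A)v=0$ in $(\tau,\xi)$. It has two-sided
Gaussian bounds, and the derivatives which occur in these equations have Gaussian
upper bounds, with constants depending on the smoothness of the coefficients.
These qualitative bounds serve only to justify differentiation under the integral
sign and integration by parts.

The Dirichlet kernel $\Gamma^B$ of a ball $B$ is the transition density of the
diffusion killed on $\partial B$. It is $C^{1,2}$ up to the boundary for $t>\tau$,
satisfies the Chapman--Kolmogorov equation, increases with $B$, and is at most
$\Gamma$. We extend it by zero outside $B$.

By parabolic scaling we may take $\tau=0$ and $t=1$. The function
$(s,y)\mapsto\Gamma(1,x;1-s,y)$ is then the fundamental solution, with pole
$(0,x)$, for the coefficients $a(1-s,y)$ and $-b(1-s,y)$. The same holds for
$\Gamma^B$. We call this \emph{time reversal}. It preserves all our assumptions.

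We write $|X|_a^2=\langle aX,X\rangle$, so that $|aX|\le\lambda^{-1/2}|X|_a$.
Except in Section \ref{sec:sharp}, we always have $q>\frac n2$. For $f\ge0$, the
layer cake formula and H\"older's inequality give
\begin{equation}\label{eq:weak}
\int|b(s,y)|f(y)\,dy\le m(s)\int_0^{\|f\|_\infty}|\{f>h\}|^{1-\frac1q}\,dh
\le m(s)\|f\|_\infty^{\frac1q}\|f\|_1^{1-\frac1q}.
\end{equation}
Likewise, since $\int_F(r-s)^{-\beta/2}dr\le\mu|F|^{1/\mu}$ for
$F\subset(s,\infty)$,
\begin{equation}\label{eq:lorentz}
\int_s^{s'}m(r)(r-s)^{-\beta/2}\,dr\le\mu\|m\|_{L^{\mu,1}(s,s')}.
\end{equation}

\begin{lem}\label{lem:elem}
If $J\ge0$ and $\int_s^1J\le E+\frac n2\ln\frac1s$ for all $s\in(0,1)$, then
$\int_0^1\sqrt J\le\sqrt{2(E+n)}$.
\end{lem}

\begin{proof}
By Tonelli's theorem,
$\int_0^1s^{1/2}J(s)\,ds=\frac12\int_0^1r^{-1/2}\int_r^1J(s)\,ds\,dr\le E+n$.
Now use the Cauchy--Schwarz inequality and $\int_0^1s^{-1/2}ds=2$.
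\end{proof}

The next lemma is essentially due to Nash \cite{Na}. It is proved in the
Appendix.

\begin{lem}\label{lem:nash}
There are constants $C_0\ge1$ and $C$, depending only on $n$ and $\lambda$, such
that
\begin{gather}
\Gamma(t,x;\tau,\xi)\le C_0(t-\tau)^{-n/2},\label{eq:sup}\\
\int|x-\xi|\,\Gamma(t,x;\tau,\xi)\,dx
\le C\sqrt{t-\tau}+C\int_\tau^tm(s)(s-\tau)^{-\beta/2}\,ds.\label{eq:moment}
\end{gather}
\end{lem}

We also need a form of Nash's $G$-bound (see \cite{Na,FS,QX}). Truncating the
logarithm lets us use a drift which is small only in $L^1$ in time. Let $\nu$ be
the standard Gaussian measure on $\rn$, and note that $\nu(F)\le|F|$.

\begin{lem}\label{lem:G}
For $M\ge1$ there are $\varepsilon,\delta\in(0,1]$, depending only on
$n,\lambda,M$, with the following property. Let $w>0$ be a classical solution of
\eqref{eq:main} on $[\frac14,\frac12]\times\rn$ with bounded derivatives. Suppose
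that $\int_{1/4}^{1/2}m\le\delta$ and that, at each time,
\[
w\le M,\qquad\int w\,dy=1,\qquad\int|y|\,w\,dy\le M.
\]
Then $\nu\{y:w(\frac12,y)\ge2\varepsilon\}\ge\frac78$.
\end{lem}

\begin{proof}
For $\varepsilon\in(0,\frac23]$ set
\[
g=\ln\frac{2M}{w+\varepsilon},\qquad\ell=\ln\frac{2M}{\varepsilon},\qquad
\delta=\frac1\ell,\qquad G(s)=\int g(s,y)\,\nu(dy).
\]
The constants below do not depend on $\varepsilon$. We have $0\le g\le\ell$ and
$\partial_sg=\divg(a\nabla g)-|\nabla g|_a^2-b\cdot\nabla g$. Integrating by parts
and using \eqref{S} and \eqref{eq:weak}, we get
\[
G'=\int\big(\langle y,a\nabla g\rangle-|\nabla g|_a^2-g\,b\cdot y\big)\,d\nu
\le C_1(1+\ell m)-\frac\lambda2\int|\nabla g|^2\,d\nu .
\]
Since $\int_{B_{2M}}w\ge\frac12$, the set
$\{y\in B_{2M}:w\ge(4|B_{2M}|)^{-1}\}$ has Lebesgue measure at least
$\frac1{4M}$. Its $\nu$-measure is therefore bounded below, and on it $g\le C_2$.
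The Gaussian Poincar\'e inequality $\int(g-G)^2d\nu\le\int|\nabla g|^2d\nu$ now
gives
\[
G'\le C_1(1+\ell m)-c\,(G-C_2)_+^2 .
\]
Hence $Y(s)=G(s)-C_2-C_1\int_{1/4}^s(1+\ell m)$ satisfies $Y'\le-cY_+^2$. If
$Y(\frac12)>0$, then $Y>0$ and $(1/Y)'\ge c$ on the whole interval. So in all
cases $Y(\frac12)\le4/c$, and
\[
G(\tfrac12)\le C_3:=C_2+2C_1+4/c .
\]
By Markov's inequality $g(\frac12,\cdot)\le8C_3$ on a set of $\nu$-measure at
least $\frac78$. On this set $w+\varepsilon\ge2e^{-8C_3}$. We conclude by choosing
$\varepsilon=\frac23e^{-8C_3}$.
\end{proof}

The last lemma compares different diffusivities. For $\kappa\equiv1$ it is the
familiar monotonicity of $\int\rho^2/u$. The device of letting an exponent vary
with time goes back to Gross \cite{Gr}.

\begin{lem}\label{lem:compare}
Let $B$ be a ball, and let $\kappa:[s_0,s_1]\to[1,\infty)$ be $C^1$ and
non-decreasing. Let $u,\rho\in C^{1,2}([s_0,s_1]\times\overline B)$ solve
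\eqref{eq:main} with coefficients $(a,b)$ and $(\kappa a,b)$ respectively. Assume
that $u>0$ on $\overline B$, $\rho>0$ in $B$, and $\rho=0$ on $\partial B$. Then
\[
\frac{d}{ds}\Big(\kappa\ln\int_B\rho^2u^{-1/\kappa}\,dy\Big)
\le\kappa'\ln\int_B\rho^2\,dy .
\]
\end{lem}

\begin{proof}
Put $f=u^{-1/\kappa}$, $\Psi=\int_B\rho^2f$, $X=\nabla\rho$ and
$Y=\rho\nabla u/(\kappa u)$. Then
\[
\Psi'=\int_B2\rho f\,\partial_s\rho-\int_B\frac{\rho^2f}{\kappa u}\,\partial_su
-\frac{\kappa'}{\kappa}\int_B\rho^2f\ln f .
\]
We insert the two equations into the first two integrals. The drift terms add up
to $-\int_Bb\cdot\nabla(\rho^2f)$, which vanishes by \eqref{S}. In the diffusion
terms we integrate by parts, using $\rho|_{\partial B}=0$ and
\[
\nabla(\rho f)=f(X-Y),\qquad
\nabla\Big(\frac{\rho^2f}{u}\Big)=\frac{\rho f}{u}\big(2X-(\kappa+1)Y\big).
\]
They add up to
\begin{multline*}
\int_Bf\Big(-2\kappa\langle aX,X-Y\rangle+\langle aY,2X-(\kappa+1)Y\rangle\Big)\\
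=-\int_Bf\Big((\kappa-1)|X|_a^2+(\kappa+1)|X-Y|_a^2\Big)\le0 .
\end{multline*}
By Jensen's inequality, $\int_B\rho^2f\ln f\ge\Psi\ln(\Psi/\int_B\rho^2)$. Since
$\kappa'\ge0$, we obtain
$\kappa\Psi'/\Psi\le-\kappa'\ln\Psi+\kappa'\ln\int_B\rho^2$, which is the claim.
\end{proof}

\section{Optimal Aronson type estimates}

\subsection{The upper bound}

Fix $x,\xi\in\rn$, and for $0<s<1$ put
\[
u(s,y)=\Gamma(s,y;0,\xi),\qquad v(s,y)=\Gamma(1,x;s,y),\qquad
w=\frac{uv}{\Gamma(1,x;0,\xi)} .
\]
Then $w(s,\cdot)$ is a probability density, namely that of the diffusion bridge
from $\xi$ to $x$. Define
\[
E=\ln\frac{C_0}{\Gamma(1,x;0,\xi)}\ge0,\qquad
J_u(s)=\int|\nabla\ln u|_a^2\,w\,dy,\qquad J_v(s)=\int|\nabla\ln v|_a^2\,w\,dy .
\]
We shall bound $|x-\xi|$ in terms of $E$. The identity behind the first step is a
case of the general relative entropy principle of \cite{MMP}.

\begin{lem}\label{lem:fisher}
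For $0<s<1$, both $\int_s^1J_u$ and $\int_0^{1-s}J_v$ are at most
$E+\frac n2\ln\frac1s$.
\end{lem}

\begin{proof}
The operator in \eqref{eq:main} maps $u\ln u$ to $-|\nabla u|_a^2/u$, and $v$
solves the adjoint equation. Hence $\frac d{ds}\int w\ln u=-J_u$. As $s\uparrow1$
we have $v(s,\cdot)\to\delta_x$, so $\int w\ln u\to\ln\Gamma(1,x;0,\xi)$.
Therefore
\[
\int_s^1J_u=\int w(s,y)\ln u(s,y)\,dy-\ln\Gamma(1,x;0,\xi),
\]
and \eqref{eq:sup} gives the first bound. The second follows by time reversal.
\end{proof}

To estimate the drift along the bridge we subdivide the time interval, as in the
usual applications of Khas'minskii's lemma \cite{Kh}.

\begin{lem}\label{lem:drift}
We have $\int_0^1\!\int|b|\,w\,dy\,ds\le CK_*(1+E)^{\beta/2}$, with
$C=C(n,\lambda,q)$.
\end{lem}

\begin{proof}
We may assume $K_*>0$. By time reversal it suffices to integrate over
$(0,\frac12)$. Let $N=\lceil1+E\rceil$ and $\Phi(I)=\|m\|_{L^{\mu,1}(I)}^\mu$. By
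Minkowski's inequality $\Phi$ is superadditive on adjacent intervals, and by
dominated convergence it is continuous in the endpoints. Choose
$0=s_0\le\dots\le s_N=\frac12$ with $\Phi((0,s_j))=\frac jN\Phi((0,\frac12))$. The
intervals $I_j=(s_{j-1},s_j)$ then satisfy
$\|m\|_{L^{\mu,1}(I_j)}\le K_*N^{-1/\mu}$.

For $s\in I_j$ define
\[
\psi(s,y)=\int_s^{s_j}\!\!\int\Gamma(r,y';s,y)\,|b(r,y')|\,dy'\,dr .
\]
Since $|b|$ is bounded and Lipschitz, $\psi$ is a classical solution of
$(\partial_s+\mathcal A)\psi=-|b|$, and the derivatives in this equation are
bounded. By \eqref{eq:weak}, \eqref{eq:sup} and \eqref{eq:lorentz},
\[
0\le\psi\le\omega:=C_0\mu K_*N^{-1/\mu}.
\]
So $f=\ln(1+\psi/\omega)$ takes values in $[0,\ln2]$, and
\[
(\partial_s+\mathcal A)f=-\frac{|b|}{\omega+\psi}-|\nabla f|_a^2 .
\]
Using the equations for $u$ and $v$, we find
\[
\frac d{ds}\int fw=\int\Big((\partial_s+\mathcal A)f
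+2\langle a\nabla f,\nabla\ln v\rangle\Big)w
\le-\frac1{2\omega}\int|b|\,w+J_v .
\]
Thus $\int_{I_j}\!\int|b|\,w\le2\omega(\ln2+\int_{I_j}J_v)$. Summing over $j$ and
applying Lemma \ref{lem:fisher} gives
\[
\int_0^{1/2}\!\!\int|b|\,w\le2\omega\Big(N\ln2+E+\frac n2\ln2\Big)
\le CK_*(1+E)^{1-1/\mu}.
\]
This is the claim, because $1-\frac1\mu=\frac\beta2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $\tau=0$ and $t=1$, so that $z=|x-\xi|$. The equations for $u$ and $v$ give
\[
\partial_sw+\divg\big(w\,(b+a\nabla\ln v-a\nabla\ln u)\big)=0 .
\]
The mean $\int y\,w(s,y)\,dy$ tends to $\xi$ as $s\downarrow0$ and to $x$ as
$s\uparrow1$. Hence
\[
z\le\int_0^1\!\!\int|b|\,w+\lambda^{-1/2}\int_0^1\big(\sqrt{J_u}+\sqrt{J_v}\big)
\le CK_*(1+E)^{\beta/2}+C(1+E)^{1/2}
\]
by Lemmas \ref{lem:elem}, \ref{lem:fisher} and \ref{lem:drift}. One of the last
two terms is at least $z/2$. Therefore
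\[
1+E\ge\min\Big\{\Big(\frac z{2C}\Big)^2,\Big(\frac z{2CK_*}\Big)^{2q/n}\Big\},
\]
and by our convention this also holds for $q=\infty$. Since
$\Gamma(1,x;0,\xi)=C_0e^{-E}$, the theorem follows.
\end{proof}

\subsection{The lower bound}

For $R\ge2$, $\eta\in(0,1]$ and $0\le s\le1$ put
\[
\kappa(s)=\max\{1,R^2s^\eta\},\qquad\sigma(s)=\int_0^s\kappa(r)\,dr .
\]
Since $\kappa$ is non-decreasing,
\begin{equation}\label{eq:sigma}
\max\{s,\tfrac12R^2s^{1+\eta}\}\le\sigma(s)\le R^2,\qquad
\sigma(r)-\sigma(s)\ge\sigma(r-s)\quad(s\le r\le1).
\end{equation}
We measure the drift by
\[
D=\sup_{0\le s\le1}\int_0^1m(r)\,\sigma(|r-s|)^{-\beta/2}\,dr ,
\]
which is unchanged by time reversal.

\begin{prop}\label{prop:lower}
There are $\delta\in(0,1]$, $L\ge2$ and $C$, depending only on $n$ and $\lambda$,
such that if $D\le\delta R$ and $|x|,|\xi|\le R$, then
\[
\Gamma^{B_{LR}}(1,x;0,\xi)\ge\exp(-CR^2/\eta).
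\]
\end{prop}

\begin{proof}
Write $B=B_{LR}$, with $L$ to be chosen. Let $\rho(s,y)$ and $\rho^B(s,y)$ be the
whole-space and Dirichlet kernels, with pole $(0,\xi)$, for the coefficients
$(\kappa a,b)$. Let $X$ be the corresponding diffusion.

\emph{Step 1: $\rho$ is spread out at scale $R$.} In the time variable $\sigma$
the coefficients $(\kappa a,b)$ become $(a,b/\kappa)$. So Lemma \ref{lem:nash}
gives
\begin{equation}\label{eq:rhosup}
\rho(s,y)\le C_0\sigma(s)^{-n/2}\le C_1(Rs)^{-n},\qquad C_1=2^{n/2}C_0 .
\end{equation}
By the same lemma, \eqref{eq:sigma} and $D\le R$, for $0\le s\le s'\le\frac12$ and
$y\in\rn$ we have
\begin{equation}\label{eq:rhomom}
\mathbb E_{s,y}|X_{s'}-y|
\le CR+C\int_s^{s'}m(r)\big(\sigma(r)-\sigma(s)\big)^{-\beta/2}dr\le C_2R .
\end{equation}
The function $w(s,y)=R^n\rho(s,Ry)$ solves \eqref{eq:main} with coefficients
\[
\tilde a=R^{-2}\kappa(s)\,a(s,Ry),\qquad\tilde b=R^{-1}b(s,Ry).
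\]
For $s\in[\frac14,\frac12]$ the matrix $\tilde a$ satisfies \eqref{E} with
constant $\lambda/4$. On this interval \eqref{eq:rhosup} and \eqref{eq:rhomom}
give $w\le M$ and $\int|y|w\le M$, with $M=M(n,\lambda)$. The weak $L^q$ norm of
$\tilde b$ is $\tilde m=R^{-1-\beta}m$, and $\sigma\le R^2$ gives
$\int_0^1\tilde m\le D/R\le\delta$. Take $\varepsilon$ and $\delta$ from Lemma
\ref{lem:G} for the data $n,\lambda/4,M$. Then
\[
\nu\{y:R^n\rho(\tfrac12,Ry)\ge2\varepsilon\}\ge\tfrac78 .
\]

\emph{Step 2: so is $\rho^B$.} Let $T$ be the exit time of $X$ from $B$. By
\eqref{eq:rhomom} and the strong Markov property,
\[
(1+C_2)R\ge\mathbb E_{0,\xi}|X_{1/2}|\ge(L-C_2)R\;\mathbb P_{0,\xi}(T\le\tfrac12).
\]
Fix $L=C_2+8(1+C_2)/\varepsilon$. Then
$\int(\rho-\rho^B)(\frac12,y)\,dy=\mathbb P_{0,\xi}(T\le\frac12)\le\varepsilon/8$.
So the set of $y$ with $R^n(\rho-\rho^B)(\frac12,Ry)>\varepsilon$ has Lebesgue
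measure at most $\frac18$, and
\begin{equation}\label{eq:spread}
\nu\{y:R^n\rho^B(\tfrac12,Ry)\ge\varepsilon\}\ge\tfrac34 .
\end{equation}

\emph{Step 3: return to the original diffusivity.} Let
$u(s,y)=\Gamma^B(s,y;0,\xi)$, and put
\[
s_0=R^{-2/\eta}\le\tfrac14,\qquad k=\kappa(\tfrac12)\in[\tfrac12R^2,R^2].
\]
Since $\kappa=1$ on $[0,s_0]$, we have $\rho^B=u$ at time $s_0$. At that time,
therefore, $\int_B(\rho^B)^2(u+h)^{-1}\le1$ for every constant $h>0$. Moreover
$\int_B\rho^B(s,y)^2dy\le C_1(Rs)^{-n}$ by \eqref{eq:rhosup}. Apply Lemma
\ref{lem:compare} to $u+h$ and $\rho^B$ on $[s_0,\frac12]$, and let
$h\downarrow0$. At time $\frac12$ we obtain
\begin{align*}
k\ln\int_B(\rho^B)^2u^{-1/k}
&\le\int_{s_0}^{1/2}\kappa'(s)\Big(\ln(C_1R^{-n})+n\ln\frac1s\Big)ds\\
&\le(k-1)\ln(C_1R^{-n})+\frac{nR^2}{\eta},
\end{align*}
because $\int_0^1\eta s^{\eta-1}\ln\frac1s\,ds=\frac1\eta$. Dividing by $k$ and
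using $\ln R\le k$ gives
\begin{equation}\label{eq:negmom}
\int_B\rho^B(\tfrac12,y)^2\,u(\tfrac12,y)^{-1/k}\,dy\le R^{-n}e^{C/\eta}.
\end{equation}

\emph{Step 4: joining the two halves.} Let $v(y)=\Gamma^B(1,x;\frac12,y)$. Steps
1--3, applied after time reversal with pole $x$, give a function $\hat\rho^B$
which satisfies \eqref{eq:spread}, and satisfies \eqref{eq:negmom} with $v$ in
place of $u(\frac12,\cdot)$. Let $F\subset B$ be the set where both
$\rho^B(\frac12,\cdot)$ and $\hat\rho^B(\frac12,\cdot)$ are at least
$\varepsilon R^{-n}$. By \eqref{eq:spread}, $\nu(R^{-1}F)\ge\frac12$, so
$|F|\ge\frac12R^n\ge1$. Write $u$ for $u(\frac12,\cdot)$. By \eqref{eq:negmom} and
the Cauchy--Schwarz inequality,
\[
\frac1{|F|}\int_F(uv)^{-\frac1{2k}}\le2\varepsilon^{-2}e^{C/\eta}\le e^{C_3/\eta}.
\]
The Chapman--Kolmogorov equation and Jensen's inequality now give
\[
\Gamma^B(1,x;0,\xi)\ge\int_Fuv
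\ge|F|\Big(\frac1{|F|}\int_F(uv)^{-\frac1{2k}}\Big)^{-2k}\ge e^{-2C_3R^2/\eta}.
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:local}
Let $(l,q)$ be admissible. There are $c,C>0$, depending only on $n,\lambda,l,q$,
with the following property. Let $h=t-\tau$, $R\ge2$ and $K\le cR^{1+\beta}$. If
$x,\xi\in B(x_0,R\sqrt h)$, then
\[
\Gamma^{B(x_0,LR\sqrt h)}(t,x;\tau,\xi)\ge h^{-n/2}e^{-CR^2}.
\]
\end{cor}

\begin{proof}
We may take $\tau=0$, $t=1$ and $x_0=0$. If $(l,q)=(1,\infty)$, take $\eta=1$ and
note that $D\le K$. If $\gamma<2$, then $\frac\beta2<1-\frac1l$, and we fix
$\eta\in(0,1]$ with $(1+\eta)\frac\beta2<1-\frac1l$. By \eqref{eq:sigma} and
H\"older's inequality,
\[
D\le2R^{-\beta}\sup_{0\le s\le1}\int_0^1m(r)|r-s|^{-(1+\eta)\beta/2}\,dr
\le CKR^{-\beta}.
\]
In both cases $D\le\delta R$ when $c$ is small, and Proposition \ref{prop:lower}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
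Apply Corollary \ref{cor:local} with $x_0=\xi$ and
$R=2+z+(K/c)^{1/(1+\beta)}$. Since $\frac2{1+\beta}=\frac{2q}{n+q}$, this gives
\eqref{eq:lower}.

For the last assertion take $\tau=0$, $t=1$, $\xi=0$ and $\eta=1$. Since
$\sigma(s)\ge s$, inequality \eqref{eq:lorentz} and its time reversal give
$D\le2\mu K_*$. So Proposition \ref{prop:lower} applies with
$R=2+z+2\mu K_*/\delta$.
\end{proof}

\subsection{Optimality}\label{sec:sharp}

The examples are drifts which translate a ball rigidly. Such drifts were used in
\cite{SVZ,AD} to disprove continuity and local boundedness. In particular, part
(ii) uses the mechanism of the counterexamples in \cite{AD}.

Take $a=I$, $\tau=0$, $t=1$, $\xi=0$ and $\beta=n/q$. Let
$g_s(y)=(4\pi s)^{-n/2}e^{-|y|^2/4s}$. Fix $\chi\in C_c^\infty(B_2)$ equal to $1$
on $B_1$. The field
\[
W=\big(\partial_2(y_2\chi),-\partial_1(y_2\chi),0,\dots,0\big)
\]
is divergence-free and equals $e_1$ on $B_1$. Let $I\subset(0,1)$ be an open
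interval and let $r$ be a smooth positive function on $I$. Let $\phi$ satisfy
$\phi(0)=0$, $\phi(1)=d$ and $0\le\phi'\in C_c^\infty(I)$. We use the drift
\begin{equation}\label{eq:example}
b(s,y)=\phi'(s)\,W\Big(\frac{y-\phi(s)e_1}{r(s)}\Big),\qquad
\|b(s,\cdot)\|_{L^q}=\|W\|_{L^q}\,\phi'(s)\,r(s)^\beta .
\end{equation}
Let $Z$ be the Brownian motion generated by $\Delta$, with $Z_0=0$. Then
$\Gamma(s,\cdot\,;0,0)$ is the density of the solution of
$X_s=\int_0^sb(s',X_{s'})\,ds'+Z_s$. By pathwise uniqueness,
$X_s=\phi(s)e_1+Z_s$ for all $s$ on the event
\[
\Omega=\{|Z_s|<r(s)\text{ for all }s\in I\}.
\]
If $I\subset(0,\frac12)$, then $\Gamma(1,x;0,0)=\mathbb E\,g_{1/2}(x-X_{1/2})$.
Since $g_{1/2}\le1$, in this case
\begin{equation}\label{eq:shift}
|\Gamma(1,x;0,0)-g_1(x-de_1)|\le\mathbb P(\Omega^c).
\end{equation}
We shall also use the standard bound
$\mathbb P(\sup_{s\le h}|Z_s|\ge y)\le Ce^{-y^2/(Ch)}$.

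\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) The choice $b=0$ gives $\underline\Gamma\le g_1(x)\le\overline\Gamma$.

To bound $\underline\Gamma$, rotate so that $x\cdot e_1\le0$. Take
$I=(0,\frac12)$, $r\equiv d$ and $\phi'\le4d$. The norm of $b$ is at most
$C_1d^{1+\beta}$, and we choose $d$ so that this equals $K$. By \eqref{eq:shift},
$\underline\Gamma\le Ce^{-d^2/C}$. Taking the geometric mean with
$\underline\Gamma\le e^{-z^2/4}$ proves the first inequality.

To bound $\overline\Gamma$, we may assume $x=ze_1$ with $z>0$. Take $I=(0,1)$,
$d=z$, $\phi'\le2z$ and $r$ constant. The norm of $b$ is at most $C_2zr^\beta$. On
$\Omega$ we have $X_1=x+Z_1$. So $\Gamma(1,x;0,0)$ is at least the value at time
$1$, with both points at the origin, of the Dirichlet heat kernel of $B_r$. This
ball contains the cube $(-h,h)^n$ with $h=\min\{r,1\}/\sqrt n$. Keeping the first
term of the eigenfunction expansion in the cube, we get
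\[
\Gamma(1,x;0,0)\ge h^{-n}e^{-n\pi^2/(4h^2)}\ge C^{-1}e^{-C/r^2}.
\]
If $q<\infty$, choose $r=(K/(C_2z))^{1/\beta}$. If $q=\infty$ and $C_2z\le K$,
choose $r=1$. Together with $\overline\Gamma\ge g_1(x)$, this proves the second
inequality.

(ii) Fix $d\ge0$. For a large integer $N$ take
\[
I=(e^{-2N},e^{-N}),\qquad r(s)=\sqrt s\,\ln N,\qquad\phi'(s)\le\frac{2d}{Ns}.
\]
The last choice is possible because $\int_Ids/s=N$. Splitting $I$ at the points
$e^{-j}$ gives $\mathbb P(\Omega^c)\le CNe^{-(\ln N)^2/C}\to0$. By
\eqref{eq:shift}, $\Gamma(1,x;0,0)\to g_1(x-de_1)$ as $N\to\infty$. On the other
hand, by \eqref{eq:example},
\[
\|b(s,\cdot)\|_{L^q}\le\frac{Cd(\ln N)^\beta}{N}\,
s^{\frac{\gamma-2}2}\,s^{-\frac1l}\,\mathbf 1_I(s).
\]
If $(l,q)$ is not admissible, then either $\gamma>2$, or $\gamma=2$ and $l>1$. In
both cases
\[
\|b\|_{L^l_tL^q_x}\le Cd(\ln N)^\beta N^{\frac1l-1}e^{-N(\gamma-2)/2}\to0 .
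\]
For the Lorentz norm take $l=\mu$, so that $\gamma=2$. The decreasing
rearrangement of $s^{-1/\mu}\mathbf 1_I$ is at most
$(s+e^{-2N})^{-1/\mu}\mathbf 1_{(0,e^{-N})}$, whose $L^{\mu,p}$ norm is at most
$CN^{1/p}$. So $\|b\|_{L^{\mu,p}_tL^q_x}\to0$ if $p>1$.

Thus $\underline\Gamma\le g_1(x-de_1)\le\overline\Gamma$ for every $d\ge0$. Rotate
so that $x=ze_1$. Letting $d\to\infty$ gives $\underline\Gamma=0$, and $d=z$ gives
$\overline\Gamma\ge(4\pi)^{-n/2}$.
\end{proof}

\begin{rem}
For $n=3$, the first drift in (i) satisfies $\|b\|_{L^\infty_tL^2_x}\le Cd^{5/2}$
and $\|\nabla b\|_{L^2_tL^2_x}\le Cd^{3/2}$, and these two norms scale in the same
way. So the power $t^{-1/5}$ in \eqref{eq:leray} is optimal for small $t$ even on
bounded subsets of $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$. We do not claim that it
is attained by solutions of the Navier--Stokes equations.
\end{rem}

\section{Application to the Harnack inequality}

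As in Fabes and Stroock \cite{FS}, we derive the Harnack inequality from bounds
for the Dirichlet kernel. In this section $\gamma<2$, and constants depend only on
$n,\lambda,l,q$.

\begin{lem}\label{lem:chain}
Suppose $\|b\|_{L^l(0,4;L^q(\rn))}\le\Lambda$. If $0\le\tau\le t-1\le3$ and
$x,\xi\in\overline{B_2}$, then
\[
\Gamma^{B_3}(t,x;\tau,\xi)\ge\exp\big(-C(1+\Lambda)^\theta\big).
\]
\end{lem}

\begin{proof}
Let $r=1/L$ and $c_1=cr^{1+\beta}$, with $c$ from Corollary \ref{cor:local}. Write
$\Lambda_I=\|b\|_{L^l(I;L^q)}$, and call an interval $I=(s,s')$ \emph{good} if
$\Lambda_I|I|^{1-1/l}\le c_1$. If $I$ is good and $|I|\le r^2/4$, then Corollary
\ref{cor:local} applies with $R=r|I|^{-1/2}$. It gives
\begin{equation}\label{eq:step}
\Gamma^{B_3}(s',y';s,y)\ge e^{-C/|I|}\qquad
\text{for }x_0\in\overline{B_2}\text{ and }y,y'\in B(x_0,r).
\end{equation}

Divide $(\tau,t)$ into $N_0=\lceil16/r^2\rceil$ equal parts, and repeatedly bisect
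each interval which is not good. Since $l>1$, this ends with a partition into good
intervals $I_1,\dots,I_N$. Let $\mathcal J$ be the family of those bisected
intervals whose halves are both good. Its members are disjoint, and every bisected
interval contains one of them. The reciprocal lengths of the bisected intervals
containing a given $J\in\mathcal J$ add up to at most $2/|J|$. Each $I_j$ is an
initial interval or a half of a bisected one, so
\[
\sum_{j=1}^N\frac1{|I_j|}\le N_0^2+8\sum_{J\in\mathcal J}\frac1{|J|}.
\]
Every $J\in\mathcal J$ satisfies $\Lambda_J|J|^{1-1/l}>c_1$. If $l\le2$, then
$\theta=\frac{l}{l-1}\ge l$ and
\[
\sum_J\frac1{|J|}\le C\sum_J\Lambda_J^\theta\le C\Lambda^\theta .
\]
If $l>2$, then $\theta=2$ and H\"older's inequality gives
\[
\sum_J\frac1{|J|}\le C\sum_J\Lambda_J^2|J|^{1-2/l}\le C\Lambda^2 .
\]
In both cases $N\le\sum_j|I_j|^{-1}\le C(1+\Lambda)^\theta$.

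Put $x_j=\xi+\frac jN(x-\xi)$, so that $|x_j-x_{j-1}|\le r/2$. In the
Chapman--Kolmogorov equation for this partition, restrict the $j$-th intermediate
point to $B(x_j,r/2)$. The $(j-1)$-th and $j$-th points then both lie in
$B(x_j,r)$, and \eqref{eq:step} yields
\[
\Gamma^{B_3}(t,x;\tau,\xi)\ge|B_{r/2}|^{N-1}\exp\Big(-C\sum_j\frac1{|I_j|}\Big)
\ge\exp\big(-C(1+\Lambda)^\theta\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
We first extend the coefficients. Take $\chi\in C_c^\infty(B_4;[0,1])$ equal to
$1$ near $\overline{B_3}$. Let $\mathcal B$ be Bogovski\u{\i}'s operator on the
annulus $A=B_4\setminus\overline{B_3}$ \cite[Section III.3]{Ga}. It is a linear
right inverse of the divergence which maps mean-zero functions in $C_c^\infty(A)$
to vector fields in $C_c^\infty(A)$, and it is bounded from $W^{j,p}$ to
$W^{j+1,p}$ for $j\ge0$ and $1<p<\infty$. Replace $a$ by $\chi a+(1-\chi)I$, and
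$b$ by $\chi b-\mathcal B(b\cdot\nabla\chi)$. The new coefficients agree with the
old ones on $B_3$ and satisfy \eqref{E} and \eqref{S} on $\rn$. The new drift has
norm at most $C\Lambda$. For $q=\infty$ this follows by taking $p>n$.

Fix $(t_-,x_-)\in[1,2]\times B_1$ and $(t_+,x_+)\in[3,4]\times B_1$, and put
$v_\pm(s,y)=\Gamma^{B_3}(t_\pm,x_\pm;s,y)$. By Lemma \ref{lem:chain},
\[
v_+\ge\exp\big(-C(1+\Lambda)^\theta\big)\qquad\text{on }[0,2]\times\overline{B_2}.
\]
By \eqref{eq:sup}, $v_-(0,\cdot)\le C_0$. Now let $|y|=2$, $h=t_--s>0$ and
$h_*=(1+\Lambda)^{-2/(2-\gamma)}$. For the kernel $\Gamma(t_-,x_-;s,y)$ we have
$z^2\ge h_*/h$ and $z/K\ge C^{-1}(h_*/h)^{(2-\gamma)/2}$. So the exponential
factor in \eqref{eq:QXup} is at most $C(h/h_*)^{n/2}$, and
\[
v_-(s,y)\le Ch_*^{-n/2}=C(1+\Lambda)^{n/(2-\gamma)}.
\]
Hence, with $H=\exp(C(1+\Lambda)^\theta)$, we have $v_-\le Hv_+$ on
$\{0\}\times B_2$ and on $[0,t_-)\times\partial B_2$.

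On $\overline{B_3}\setminus B_2$ the function $v_-$ tends uniformly to zero as
$s\uparrow t_-$, and both $v_\pm$ vanish on $\partial B_3$. By the maximum
principle for $\partial_s+\mathcal A$, we get $v_-\le Hv_+$ on
$[0,t_-)\times(\overline{B_3}\setminus B_2)$. In particular, the inward conormal
derivatives $P_\pm=-\langle a\nabla v_\pm,y/|y|\rangle\ge0$ on $\partial B_3$
satisfy $P_-\le HP_+$ for $s<t_-$. Green's formula reads
\[
u(t_\pm,x_\pm)=\int_{B_3}v_\pm(0,y)\,u(0,y)\,dy
+\int_0^{t_\pm}\!\!\int_{\partial B_3}P_\pm\,u\,dS\,ds .
\]
Since $u\ge0$, it follows that $u(t_-,x_-)\le Hu(t_+,x_+)$.

It remains to show that $\theta$ is optimal. Let $d\ge16$, $0<h\le1$, $a=I$ and
$b=\phi'(s)e_1$. Here $\phi'\in C_c^\infty(2,2+h)$, $0\le\phi'\le2d/h$,
$\phi(2)=0$ and $\phi(2+h)=d$. Then $\Lambda\le Cd\,h^{1/l-1}$. Let $u$ be the
solution in $B_4$ with zero boundary values whose initial value is the first
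Dirichlet eigenfunction, normalized to have maximum $1$. Then $0\le u\le1$ and
$u(1,0)=c(n)>0$. For $\alpha=d/(4h)$, the function
\[
\exp\big(\alpha(y_1+4-\phi(s))+\alpha^2(s-2)\big)
\]
solves \eqref{eq:main} and is at least $1$ on $B_4$ at time $2$. It therefore
dominates $u$ for $s\ge2$. At time $2+h$ this gives
\[
u\le e^{-\alpha d/2+\alpha^2h}=e^{-d^2/(16h)},
\]
and by the maximum principle this bound persists. So the Harnack constant is at
least $c(n)e^{d^2/(16h)}$. Taking $h=1$ and $d\to\infty$ shows that the exponent
must be at least $2$. Taking $d=16$ and $h\to0$ shows that it must be at least
$(1-\frac1l)^{-1}$.
\end{proof}

\section*{Appendix}

We include the proof of Lemma \ref{lem:nash}, following Nash \cite{Na}. A version
for critical drifts appears in \cite[Section 2.1]{FZ}.

\begin{proof}[Proof of Lemma \ref{lem:nash}]
Both estimates are invariant under scaling, so let $\tau=0$, $t=1$, $\xi=0$ and
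$u(s,y)=\Gamma(s,y;0,0)$. By \eqref{S} the drift does not appear in the energy
identity. Nash's inequality and $\|u\|_1=1$ give
\[
\frac d{ds}\|u\|_2^2\le-2\lambda\|\nabla u\|_2^2\le-c\|u\|_2^{2+4/n}.
\]
Hence $\|u(\frac12,\cdot)\|_2\le C$. Time reversal, the Chapman--Kolmogorov
equation and the Cauchy--Schwarz inequality now give \eqref{eq:sup}.

Let $M=\int|y|\,u(1,y)\,dy$, which is finite, and let $S(s)=-\int u\ln u$. By
\eqref{S}, $S'=\int|\nabla u|_a^2/u$. By \eqref{eq:sup},
$S(s)\ge\frac n2\ln s-\ln C_0$. The relative entropy of $u(1,\cdot)$ with respect
to the probability density $c_ne^{-|y|}$ is non-negative, so $S(1)\le M+C$. Thus
\[
\int_s^1S'\le M+C+\frac n2\ln\frac1s .
\]
Test the equation $\partial_su=\divg(a\nabla u-bu)$ against $|y|$, and use
\eqref{eq:weak} and \eqref{eq:sup}. This gives
\[
M\le\int_0^1\!\!\int\big(|a\nabla u|+|b|u\big)
\le\lambda^{-1/2}\int_0^1\sqrt{S'}\,ds+C_0\int_0^1m(s)s^{-\beta/2}\,ds .
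\]
By Lemma \ref{lem:elem}, the first term on the right is at most
$C\sqrt{M+C}\le\frac12M+C'$. This proves \eqref{eq:moment}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Albritton and H. Dong, Regularity properties of passive scalars
with rough divergence-free drifts, \emph{Arch. Ration. Mech. Anal.} 247 (2023);
arXiv:2107.12511.

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations,
\emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{Ba} R. F. Bass, On Aronson's upper bounds for heat kernels,
\emph{Bull. London Math. Soc.} 34 (2002), 415--419.

\bibitem{CL} E. A. Carlen and M. Loss, Optimal smoothing and decay estimates for
viscously damped conservation laws, with applications to the 2-D Navier--Stokes
equation, \emph{Duke Math. J.} 81 (1995), 135--157.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic
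Harnack inequality using the old ideas of Nash, \emph{Arch. Ration. Mech. Anal.}
96 (1986), 327--338.

\bibitem{FZ} J. Feng and G. Zhao, Diffusions with critical divergence-free drifts:
Varadhan asymptotics and path-law singularity, arXiv:2610.06341.

\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the
Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97
(1975), 1061--1083.

\bibitem{HRR} E. Hess-Childs, R. Raqu\'epas and K. Rowan, Divergence-free drifts
decrease concentration, arXiv:2503.16723.

\bibitem{IKR} M. Ignatova, I. Kukavica and L. Ryzhik, The Harnack inequality for
second-order parabolic equations with divergence-free drifts of low regularity,
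\emph{Comm. Partial Differential Equations} 41 (2016), 208--226.

\bibitem{Kh} R. Z. Khas'minskii, On positive solutions of the equation
$\mathfrak{A}u+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy
inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84
(2005), 1235--1260.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations,
\emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{NU} A. I. Nazarov and N. N. Ural'tseva, The Harnack inequality and
related properties for solutions of elliptic and parabolic equations with
divergence-free lower-order coefficients, \emph{St. Petersburg Math. J.} 23
(2012), 93--115.

\bibitem{Os} H. Osada, Diffusion processes with generators of generalized
divergence form, \emph{J. Math. Kyoto Univ.} 27 (1987), 597--619.

\bibitem{QX0} Z. Qian and G. Xi, Parabolic equations with singular divergence-free
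drift vector fields, \emph{J. Lond. Math. Soc.} 100 (2019); arXiv:1612.07727.

\bibitem{QX} Z. Qian and G. Xi, Parabolic equations with divergence-free drift in
space $L^l_tL^q_x$, \emph{Indiana Univ. Math. J.} 68 (2019); arXiv:1704.02173.

\bibitem{Se} Yu. A. Semenov, Regularity theorems for parabolic equations,
\emph{J. Funct. Anal.} 231 (2006), 375--417.

\bibitem{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, On the loss of continuity
for super-critical drift-diffusion equations, \emph{Arch. Ration. Mech. Anal.} 207
(2013), 845--877.

\bibitem{Zh} Q. S. Zhang, A strong regularity result for parabolic equations,
\emph{Comm. Math. Phys.} 244 (2004), 245--260.

\end{thebibliography}
\end{document}
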